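\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\em Proof }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\setcounter{section}{-1}
\begin{center}
{\LARGE Conformal field theory wave functions\\[2mm] without parent Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\em
The matrix coefficients of commuting vertex operators are symmetric polynomials, which serve as trial wave functions in the fractional quantum Hall effect. In the standard examples they are the zero modes of a parent Hamiltonian, an interaction among a bounded number of particles.

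We show that a parent Hamiltonian need not exist. We construct a paired state of spinless bosons at filling $1/6$ from a Hermitian primary field of a unitary conformal field theory. For every $n$, any nonnegative $n$-body interaction which annihilates this state has zero modes at filling $1/6+1/(36n+12)$. An excess of order $1/n$ is the least that can be achieved. A second, four-component example has a rational unitary chiral algebra, and its trial functions are not the zero modes of any $n$-body interaction.

As a consequence, the Hilbert basis theorem fails for differential ideals which are invariant under changes of coordinate.
\end{abstract}

\section{Introduction}

\subsection{}
Let us first state the problem. A wave function of $N$ bosons in the lowest Landau level is an element of
$\Lambda_N:=\C[z_1,\dots,z_N]^{S_N}$. Expand $\Phi\in\Lambda_N$ in monomials in $z_{n+1},\dots,z_N$. The coefficients belong to $\Lambda_n$ and will be called the {\em $n$-particle components} of $\Phi$.

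An $n$-body energy is a positive semidefinite Hermitian form on $\Lambda_n$, and the corresponding Hamiltonian is its sum over all sets of $n$ particles. A function has zero energy exactly when its $n$-particle components lie in the kernel of the form. We therefore call any subspace $K\subset\Lambda_n$ an {\em $n$-body interaction}, and define its {\em zero modes} by
\be K[N]:=\{\Phi\in\Lambda_N\mid \mbox{all $n$-particle components of $\Phi$ lie in } K\},\qquad N\ge n.\ee
Terms involving fewer than $n$ particles can be absorbed in $K$. No assumption is made on the range or the symmetry of the interaction, so all sums of pseudopotentials for at most $n$ particles are included. If $d_N$ is the least degree of a nonzero element of $K[N]$, the {\em maximal filling} of $K$ is
\be \nu(K):=\limsup_{N\to\infty}\frac{N^2}{2d_N}.\ee
We write $\Delta(z):=\prod_{i<j}(z_i-z_j)$ for any list $z$ of variables. The Laughlin function $\Delta(z)^m$ has filling $1/m$.

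In the construction of Moore and Read [MR], one starts from a field $\psi(z)$ of a vertex operator algebra $V$ which commutes with itself. The {\em trial functions} are the matrix coefficients
\be Z_N:=\{v'(\psi(z_1)\cdots\psi(z_N)\vac)\mid v'\in V'\}\subset\Lambda_N,\label{Z}\ee
where $V'$ is the graded dual. The {\em ground state} is the trial function of least degree. The parent Hamiltonian problem asks for one interaction $K$, independent of $N$, which singles out these functions. It has a weak and a strong form:
\begin{itemize}
\item[(W)] the ground state is a zero mode of least degree, for all large $N$ for which it is defined;
\item[(S)] $K[N]=Z_N$ for all large $N$.
\end{itemize}

Both have positive answers for the Laughlin states [Hd], for the Moore--Read state [GWW] and for the Read--Rezayi states [RR]. For the last of these, (S) is the description of the dual of a principal subspace by Feigin and Stoyanovsky [FS]; see [AKS]. For the multicomponent states of Halperin [Hp] it is the presentation of the principal subspace of a lattice [Ro], [MP]. Jackson, Read and Simon [JRS] put ground states, trial functions and Hamiltonians in a common algebraic framework and established (S) in further cases, related to the $N=1$ superconformal algebra and to the minimal models $M(3,p)$. A survey is given in [S].

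In the negative direction, Sreejith, Fremling, Jeon and Jain [SFJJ] showed by computation that the bosonic Jain state at filling $2/3$ has no parent Hamiltonian involving at most four particles. We know of no earlier conformal field theory state for which every $n$ has been excluded.

\subsection{}
Our first result is that (W) can fail, and that even the filling may be impossible to enforce. Let $L$ be the lattice with orthogonal basis $\alpha,\beta,\beta',\gamma,\gamma'$, each vector having square $6$. Put
\be \xi:=\tfrac16(\beta+i\beta'),\qquad \eta:=\gamma+i\gamma'.\label{null}\ee
In the lattice vertex operator algebra $V_L$, denote by $h(z)$ the current of $h\in\C\otimes L$ and by $X_\lambda(z)$ the vertex operator of $\lambda\in L$. Set
\be
\begin{aligned}
W(z)&:=\eta(z)\xi(z)^2+\bar\eta(z)\bar\xi(z)^2+X_\beta(z)+X_{-\beta}(z),\\
\psi(z)&:=W(z)X_\alpha(z).
\end{aligned}\label{W}\ee
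Thus $W$ is a neutral Hermitian primary field of weight $3$, and $X_\alpha$ carries the charge. For even $N$ the ground state is the paired state
\be \Phi_N:=\Delta(z)^6\,(\vac\,|\,W(z_1)\cdots W(z_N)\vac).\label{Phi}\ee
It has degree $3N(N-2)$ and hence filling $1/6$. We compare it with the symmetrized Halperin functions
\be \Theta^{(n)}_{N,s}:=\sum_{\substack{S\subset\{1,\dots,N\}\\ |S|=s}}
\Delta(z_S)^{4n+4}\,\Delta(z_{S^c})^{6}\prod_{a\in S,\ i\notin S}(z_a-z_i)^4.\label{Theta}\ee

\begin{Theorem}\label{A}
Let $n\ge2$, and let $K$ be an $n$-body interaction such that $\Phi_N\in K[N]$ for infinitely many even $N$. Then $\Theta^{(n)}_{N,s}\in K[N]$ for all $N\ge n$ and $0\le s\le N$. For every $N>4n+6$, the space $K[N]$ contains a nonzero function of smaller degree than every nonzero trial function. Moreover,
\be \nu(K)\ \ge\ \frac16+\frac1{36n+12}.\ee
\end{Theorem}

For each $n\ge3$ there is an $n$-body interaction which annihilates all the $\Phi_N$ and has $\nu(K)\le 1/6+1/(6n-12)$ (Proposition \ref{sharp}). The least possible excess of filling is therefore of exact order $1/n$.

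\subsection{}
The field (\ref{W}) and its adjoint generate only a proper subalgebra of the rational algebra $V_L$. Our second result shows that (S) can fail even when the whole of a rational unitary algebra is generated.

Here the bosons have four internal states, or {\em colors}, $c=0,1,2,3$. Accordingly $\Lambda_N$ is replaced by the symmetric tensors in $(\C^4\otimes\C[z])^{\otimes N}$, and an interaction is allowed to mix colors. Let $Q$ be the lattice with basis $\alpha_0,\dots,\alpha_3$ and
\be \langle\alpha_0,\alpha_0\rangle=4,\qquad \langle\alpha_c,\alpha_c\rangle=6\ \ (c\ge1),\qquad
\langle\alpha_b,\alpha_c\rangle=2\ \ (b\ne c).\ee
With $\omega:=e^{2\pi i/3}$ and $\theta:=\frac14\sum_{c=1}^3\omega^c\alpha_c$, define four fields of weight $3$ by
\be \psi_0(z):=\theta(z)X_{\alpha_0}(z),\qquad \psi_c(z):=X_{\alpha_c}(z)\quad(c\ge1).\label{four}\ee
The ground state for $5r$ particles has $2r$ particles of color $0$ and $r$ particles of each other color. If $c(i)$ is the color of the $i$th particle, it is
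\be \Psi_r:=\prod_{i<j}(z_i-z_j)^{\langle\alpha_{c(i)},\alpha_{c(j)}\rangle}
\prod_{c(i)=0}\ \sum_{c(j)\ne0}\frac{\omega^{c(j)}}{z_i-z_j}.\label{Psi}\ee

\begin{Theorem}\label{B}
The fields (\ref{four}) and their adjoints generate $V_Q$. Let $K$ be an $n$-body interaction such that $\Psi_r\in K[5r]$ for infinitely many $r$. Then for every $N>2n+2$, the space $K[N]$ strictly contains the space of trial functions of (\ref{four}).
\end{Theorem}

The two theorems answer the general problem in the negative. They do not decide (W) when the generated algebra is rational, nor (S) when it is rational and there is only one color.

\subsection{}
Dually, (S) asks whether the relations among the coefficients of $\psi(z)$ are generated in bounded degree. Differential ideals need not be finitely generated [Ri], but the relations of a primary field are also invariant under all changes of the coordinate $z$. We show in Corollary \ref{ideal} that this invariance does not restore finiteness. It follows that a vertex operator algebra strongly generated by two fields can fail the ascending chain condition on ideals (Corollary \ref{voa}).

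For comparison, the Zhu algebra of a strongly finitely generated vertex operator algebra is Noetherian [L]. A chain condition for right ideals of {\em simple} strongly finitely generated algebras was announced in [DA]; the algebras of Corollary \ref{voa} are not simple.

\subsection{}
Section 1 collects formulas for lattice vertex operators. In Section 2 we recover all trial functions from the ground states. Section 3 produces two-colored trial functions by means of the B\'ezout identity for a polynomial and its derivative. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5. Section 6 contains the consequences for ideals.

\section{Lattice vertex operators and their matrix coefficients}

The facts in this section are standard [FLM]. Let $L$ be a positive definite lattice whose form takes only even values, so that no cocycle is needed. Put $\h:=\C\otimes L$, extend the form bilinearly, and let a bar denote complex conjugation. Then $V_L=M\otimes\C[L]$, where $M$ is the symmetric algebra on the elements $h(-m)$, $h\in\h$, $m\ge1$. The basic fields are $h(z)=\sum_m h(m)z^{-m-1}$ and
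\be X_\lambda(z)=\exp\Big(\sum_{m\ge1}\frac{\lambda(-m)}m z^m\Big)
\exp\Big(-\sum_{m\ge1}\frac{\lambda(m)}m z^{-m}\Big)e^\lambda z^{\lambda(0)}.\ee
Their products are given by
\be
\begin{aligned}
X_\lambda(z)X_\mu(w)&=(z-w)^{\langle\lambda,\mu\rangle}:\!X_\lambda(z)X_\mu(w)\!:,\\
h(z)X_\mu(w)&=\ :\!h(z)X_\mu(w)\!:+\frac{\langle h,\mu\rangle}{z-w}X_\mu(w),\\
h(z)h'(w)&=\ :\!h(z)h'(w)\!:+\frac{\langle h,h'\rangle}{(z-w)^2}.
\end{aligned}\label{ope}\ee
The least weight in $M\otimes e^\mu$ is $\langle\mu,\mu\rangle/2$, and it is attained only on $\C e^\mu$.

The algebra $V_L$ is rational [DLM] and unitary [DL]. We use the positive definite Hermitian form $(\cdot\,|\,\cdot)$, linear in the second argument, for which the $e^\mu$ are orthonormal and $h(m)^*=\bar h(-m)$. Taking adjoints coefficientwise gives
\be h(z)^*=z^{-2}\,\bar h(z^{-1}),\qquad X_\lambda(z)^*=z^{-\langle\lambda,\lambda\rangle}X_{-\lambda}(z^{-1}).\label{adj}\ee

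We need two consequences of (\ref{ope}). In the first, the incoming vector is arbitrary. For $f\in M$ and $\mu'=\mu+\sum_a\lambda_a$,
\be
\begin{aligned}
&(e^{\mu'}|\,X_{\lambda_1}(\zeta_1)\cdots X_{\lambda_l}(\zeta_l)\,f\otimes e^\mu)\\
&\qquad=\prod_{a<b}(\zeta_a-\zeta_b)^{\langle\lambda_a,\lambda_b\rangle}
\prod_a\zeta_a^{\langle\lambda_a,\mu\rangle}\cdot
f\Big|_{h(-m)=-\sum_a\langle h,\lambda_a\rangle\zeta_a^{-m}}.
\end{aligned}\label{in}\ee

In the second, the outgoing functional varies. Let $\chi:M\to\C$ be an algebra homomorphism and put
\be h_\chi(z):=\sum_{m\ge1}\chi(h(-m))z^{m-1}.\ee
These power series can be prescribed freely as $h$ runs over a basis of $\h$. Let $\chi_\mu$ be the functional on $V_L$ which is $\chi$ on $M\otimes e^\mu$ and zero on the other summands. If $\langle h_i,h_j\rangle=0$ for all $i,j$ and $\mu=\sum_a\lambda_a$, then
\be
\begin{aligned}
&\chi_\mu\Big(\prod_i h_i(y_i)\prod_aX_{\lambda_a}(x_a)\vac\Big)\\
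&\qquad=\prod_{a<b}(x_a-x_b)^{\langle\lambda_a,\lambda_b\rangle}
\prod_a\exp\Big(\int_0^{x_a}(\lambda_a)_\chi\Big)
\prod_i\Big((h_i)_\chi(y_i)+\sum_a\frac{\langle h_i,\lambda_a\rangle}{y_i-x_a}\Big).
\end{aligned}\label{out}\ee
Some of the $y_i$ may coincide, and $y_i$ may equal $x_a$ when $\langle h_i,\lambda_a\rangle=0$.

The functional $\chi_\mu$ does not belong to $V_L'$, but its restriction to each weight space does. Consequently, when $\chi_\mu$ is applied to a product of the fields $\psi$, {\em every homogeneous part of the resulting power series is a trial function.}

\section{Pairs and the components of the ground states}

In Sections 2--4, the lattice $L$ and the fields $W,\psi$ are those of (\ref{W}). Write $V_L=V^0\otimes V_{\mathbb Z\alpha}$, where $V^0$ is the algebra of the lattice spanned by $\beta,\beta',\gamma,\gamma'$. The field $W$ acts on $V^0$. By (\ref{null}),
\be \langle\xi,\xi\rangle=\langle\eta,\eta\rangle=\langle\xi,\eta\rangle=\langle\eta,\beta\rangle=0,\qquad \langle\xi,\beta\rangle=1.\label{iso}\ee
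Hence no normal ordering is needed in (\ref{W}), and each summand of $W$ is primary of weight $3$. By (\ref{adj}),
\be W(z)=\sum_mW_mz^{-m-3},\qquad W_m^*=W_{-m}.\label{herm}\ee

The weights of $V^0$ are nonnegative, and its weight zero space is $\C\vac$. So if $a,b\in V^0$ have weight $3$, then
$(z-w)^6[Y(a,z),Y(b,w)]=0$, and the value of $(z-w)^6Y(a,z)Y(b,w)$ at $z=w$ is the scalar $a_{(5)}b$. The product $X_\alpha(z)X_\alpha(w)$ supplies the factor $(z-w)^6$. It follows that the four summands of $\psi$ are mutually commuting fields, and that
\be \psi(z)^2=\kappa X_{2\alpha}(z),\qquad \kappa=(W_{-3}\vac\,|\,W_{-3}\vac)>0.\label{pair}\ee

The series $\psi(z_1)\cdots\psi(z_N)\vac$ is symmetric and has no negative powers of $z_N$, so it is a power series. Its coefficients of degree $d$ have weight $6N+d$, and their $\alpha$-charge is $N\alpha$. This weight is at least $3N^2$, with equality only on $\C e^{N\alpha}$. Thus $Z_N$ is a graded subspace of $\Lambda_N$, and
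\be \mbox{every nonzero homogeneous element of $Z_N$ has degree}\ \ge 3N(N-2).\label{low}\ee
In degree $3N(N-2)$ it is spanned by $(e^{N\alpha}|\psi(z_1)\cdots\psi(z_N)\vac)=\Phi_N$. For even $N$ this function is nonzero, because (\ref{pair}) gives
\be \Phi_N(u_1,u_1,\dots,u_{N/2},u_{N/2})=\kappa^{N/2}\Delta(u)^{24}.\ee

According to (\ref{pair}), a pair acts only on the free boson $\alpha$. The same property of the current of maximal charge is used for standard modules in [LP], [FS] and [G, Section 2]. Here it lets us separate the two tensor factors of $V_L$. The relation between components of ground states and trial functions is studied in general in [JRS]; we prove the statement we need.

\begin{Proposition}\label{span}
Let $\cal N$ be an infinite set of even integers $N\ge n$. The $n$-particle components of the functions $\Phi_N$, $N\in\cal N$, span $Z_n$.
\end{Proposition}

\pf The components are homogeneous matrix coefficients of $\psi(z_1)\cdots\psi(z_n)\vac$, so they span a graded subspace $T\subset Z_n$. Let $\ell$ be a finite linear combination of the functionals ``coefficient of a monomial'' which vanishes on $T$, and put
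$$v:=\ell\big(\psi(z_1)\cdots\psi(z_n)\vac\big)\in V_L.$$
It suffices to prove $v=0$, for then $\ell$ vanishes on $Z_n$. By assumption,
\be (e^{N\alpha}|\,\psi(w_1)\cdots\psi(w_{N-n})\,v)=0,\qquad N\in\cal N.\label{hyp}\ee

Let $U\subset V^0$ be the span of the vectors $W_{m_1}\cdots W_{m_n}\vac$. We can write
$$v=\sum_k v_k\otimes f_ke^{n\alpha},$$
where $v_k\in U$ and the $f_k$ are linearly independent polynomials in $\alpha(-1),\dots,\alpha(-d)$, for some $d$. Choose $N=2n+2r\in\cal N$ with $r\ge d$. In (\ref{hyp}), keep $w_1,\dots,w_n$ and set the other $2r$ variables equal to $u_1,u_1,\dots,u_r,u_r$. By (\ref{pair}) and (\ref{in}), after cancelling a nonzero factor we obtain
\be \sum_k G_k(w)\, f_k\Big|_{\alpha(-m)=-6\sum_jw_j^{-m}-12\sum_bu_b^{-m}}=0,\ee
where $G_k(w):=(\vac\,|\,W(w_1)\cdots W(w_n)v_k)$ lies in the field $F$ of iterated Laurent series in $w_1,\dots,w_n$.

The power sums $\sum_bu_b^{-m}$, $1\le m\le d$, are algebraically independent over $F$. The substituted polynomials $f_k$ are therefore linearly independent over $F$, and $G_k=0$ for all $k$. By (\ref{herm}) this says that $v_k$ is orthogonal to $U$. Since $v_k\in U$ and the form is positive definite, $v_k=0$.\epf

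\section{Two-colored trial functions}

Fix $s,t\ge0$ and put
\be R_{s,t}:=\C[x_1,\dots,x_s]^{S_s}\otimes\C[y_1,\dots,y_t]^{S_t},\qquad p(y):=\prod_{a=1}^s(y-x_a).\ee
The following lemma serves both examples. The exponent of $\Delta(x)$ in its conclusion depends on $t$, and so it is bounded when the number of particles is bounded.

\begin{Lemma}\label{bez}
Let $e\ge1$, and let ${\cal S}\subset R_{s,t}$ be a linear subspace which contains
\be \prod_{a=1}^sg(x_a)\prod_{i=1}^tf(y_i)\big(u(y_i)p(y_i)+v(y_i)p'(y_i)\big)^e\label{gen}\ee
for all $f,g,u,v\in\C[z]$ with $f(0)g(0)v(0)\ne0$. Then
${\cal S}\supset\Delta(x)^{2et}R_{s,t}$.
\end{Lemma}

\pf When the degrees of $f,g,u,v$ are bounded, (\ref{gen}) depends polynomially on their coefficients. So the restriction on the constant terms can be dropped. The products $\prod_ag(x_a)\prod_if(y_i)$ span $R_{s,t}$. Hence $\cal S$ contains the ideal $\cal I$ generated by the elements
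$$B(u,v):=\prod_i\big(u(y_i)p(y_i)+v(y_i)p'(y_i)\big)^e,\qquad u,v\in\C[z].$$

Expand $B(u,v)$ in monomials in the coefficients of $u$ and $v$. Each coefficient of this expansion is a linear combination of values of $B$, so it lies in $\cal I$. As $\cal I$ is an ideal, $B(u,v)\in\cal I$ also when $u$ and $v$ have coefficients in $\C[x]^{S_s}$.

For $s\ge1$ the resultant of $p$ and $p'$ is $\pm\Delta(x)^2$. There are therefore such $u,v$ with
$$up+vp'=\Delta(x)^2.$$
For $s=0$ the same identity holds with $u=1$. With this choice $B(u,v)=\Delta(x)^{2et}$.\epf

For $s+t=n$, define a linear map $\Sigma:R_{s,t}\to\Lambda_n$ by
\be \Sigma(F):=\sum_{\substack{S\subset\{1,\dots,n\}\\|S|=s}}
\Delta(z_S)^{12}\Delta(z_{S^c})^6\prod_{a\in S,\ i\notin S}(z_a-z_i)^4\cdot F(z_S;z_{S^c}).\ee
Symmetrizations of this kind are used for the Read--Rezayi states in [CGT].

\begin{Proposition}\label{two}
Let $n\ge2$ and $s+t=n$. Then $\Sigma\big(\Delta(x)^{4n-8}F\big)\in Z_n$ for every $F\in R_{s,t}$.
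\end{Proposition}

\pf Take $f,g,u,v\in\C[z]$ with $f(0)g(0)v(0)\neq0$, and let $\tau\in\C$. The vectors $\alpha,\beta,\xi,\eta,\bar\eta$ form a basis of $\h$, so there is a homomorphism $\chi$ with
\be \alpha_\chi=0,\qquad \beta_\chi=g'/g,\qquad \xi_\chi=u/v,\qquad \eta_\chi=\tau f,\qquad \bar\eta_\chi=0.\ee
Consider the power series
$$C(\tau):=\chi_{n\alpha+s\beta}\big(\psi(z_1)\cdots\psi(z_n)\vac\big).$$
Expand each $\psi$ into its four summands. Suppose that a term contains $n_1,n_2,n_3,n_4$ factors of the types $\eta\xi^2$, $\bar\eta\bar\xi^2$, $X_\beta$, $X_{-\beta}$ respectively. It contributes only if $n_3-n_4=s$. The parameter $\tau$ enters only through the creation part of $\eta(z)$, so the contribution is a polynomial in $\tau$ of degree at most
$$n_1=t-n_2-2n_4.$$
The coefficient of $\tau^t$ in $C(\tau)$ thus comes from the terms with $n_2=n_4=0$.

Such a term has the factors $X_{\alpha+\beta}$ at a set $x=z_S$ of $s$ variables, and the factors $\eta\xi^2X_\alpha$ at the remaining variables $y=z_{S^c}$. By (\ref{iso}) and (\ref{out}) it equals
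$$\tau^t\,\Delta(z)^6\Delta(x)^6\prod_a\frac{g(x_a)}{g(0)}\prod_if(y_i)\Big(\frac{u(y_i)}{v(y_i)}+\frac{p'(y_i)}{p(y_i)}\Big)^2.$$
Now replace $f$ by $fv^2$ and sum over $S$. The coefficient of $\tau^t$ becomes $g(0)^{-s}$ times the image under $\Sigma$ of (\ref{gen}) with $e=2$.

The homogeneous parts of $C(\tau)$ lie in $Z_n$ for all $\tau$, and hence so do those of each coefficient of $C(\tau)$. Lemma \ref{bez}, applied to ${\cal S}=\Sigma^{-1}(Z_n)$, gives $\Sigma(\Delta(x)^{4t}R_{s,t})\subset Z_n$. If $s\le1$, then $\Delta(x)=1$. If $s\ge2$, then $4t\le4n-8$. The assertion follows in both cases.\epf

\section{Zero modes of higher density}

\noindent{\em Proof of Theorem \ref{A} } By Proposition \ref{span}, $K\supset Z_n$. In (\ref{Theta}), group the terms according to $S':=S\cap\{n+1,\dots,N\}$. Within one group, $S\cap\{1,\dots,n\}$ runs over all subsets of size $s_0:=s-|S'|$. The factors which involve only the first $n$ variables are
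$$\Delta(x)^{4n+4}\Delta(y)^6\prod_{a,i}(x_a-y_i)^4.$$
The product of the other factors is an element of $R_{s_0,n-s_0}\otimes\C[z_{n+1},\dots,z_N]$ which depends only on $S'$. Every $n$-particle component of the group therefore has the form $\Sigma(\Delta(x)^{4n-8}F)$, and lies in $Z_n$ by Proposition \ref{two}. This proves $\Theta^{(n)}_{N,s}\in K[N]$.

All exponents in (\ref{Theta}) are even, so $\Theta^{(n)}_{N,s}$ is positive at distinct real points. In particular it is nonzero. With $t=N-s$, its degree is
\be (2n+2)s(s-1)+3t(t-1)+4st.\label{deg}\ee
For $s=2$ this equals $3N(N-2)-(N-4n-6)$, which is below the bound (\ref{low}) when $N>4n+6$. For $s=\lfloor N/(2n+1)\rfloor$, we have $t=2ns+O(1)$, and (\ref{deg}) equals
$$2(2n+1)(3n+1)s^2+O(N)=\frac{6n+2}{2n+1}N^2+O(N).$$
Hence $\nu(K)\ge\dfrac{2n+1}{12n+4}=\dfrac16+\dfrac1{36n+12}$.\epf

The bound in the other direction comes from one of the projection Hamiltonians of Simon, Rezayi and Cooper [SRC].

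\begin{Proposition}\label{sharp}
Let $n\ge3$, and let $K\subset\Lambda_n$ consist of the polynomials which vanish to order at least $3n(n-2)$ along the line $z_1=\dots=z_n$. Then $Z_N\subset K[N]$ for all $N\ge n$, and
$$\nu(K)\le\frac16+\frac1{6n-12}.$$
\end{Proposition}

\pf The translation operator of $V_L$ acts on $\psi(z_1)\cdots\psi(z_n)\vac$ as $\sum_i\partial_i$. So $Z_n$ is stable under translations, and (\ref{low}) gives $Z_n\subset K$. Components of trial functions are trial functions, whence $Z_N\subset K[N]$.

The spaces $K[N]$ are graded and stable under $\sum_i\partial_i$. Let $N>n$, and let $\Phi\in K[N]$ be nonzero and homogeneous of the least degree $d_N$. Then $\sum_i\partial_i\Phi=0$. Let $D$ be the degree of $\Phi$ in one variable. The polynomials of degree at most $D$ in each variable form a finite-dimensional $sl_2$-module, in which $\Phi$ is a lowest weight vector of weight $2d_N-ND$. Thus $D\ge2d_N/N$.

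The coefficient of $z_N^D$ in $\Phi$ is a nonzero element of $K[N-1]$ of degree $d_N-D$. Therefore $d_{N-1}\le d_N(N-2)/N$, which means that $d_N/(N(N-1))$ is nondecreasing in $N$. Since $d_n\ge3n(n-2)$, we obtain
$$\nu(K)\le\frac{n-1}{6(n-2)}=\frac16+\frac1{6n-12}.$$\epf

\noindent{\it Example 4.1 } Take $n=3$. Every three-body interaction which annihilates the $\Phi_N$ also annihilates the symmetrized Halperin functions with exponents $(16,6,4)$, whose filling is $7/40$. For $N=20$ the ground state has degree $1080$, while $\Theta^{(3)}_{20,2}$ has degree $1078$.

\section{A rational theory with four colors}

We now work in $V_Q$. The Gram matrix of $Q$ is twice the all-ones matrix plus ${\rm diag}(2,4,4,4)$, so it is positive definite. A direct computation gives
\be \langle\theta,\theta\rangle=\langle\theta,\alpha_0\rangle=0,\qquad \langle\theta,\alpha_c\rangle=\omega^c\quad(c\ge1).\label{th}\ee
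By (\ref{ope}) the fields (\ref{four}) commute: the simple pole of $\theta(y)X_{\alpha_c}(x)$ is cancelled by the factor $(y-x)^2$.

A wave function with $n_c$ particles of color $c$ is a polynomial which is symmetric in the variables of each color. We call $\mu=\sum_cn_c\alpha_c$ its {\em color type}. Since the $\alpha_c$ are linearly independent, the space $Z_N$ of trial functions is the direct sum of its parts $Z_\mu$ of fixed color type. Comparing weights as in Section 2, we find that
\be \mbox{nonzero homogeneous elements of $Z_\mu$ have degree}\ \ge\tfrac12\langle\mu,\mu\rangle-3N.\label{low2}\ee

The vector $\rho:=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$ satisfies $\langle\rho,\alpha_c\rangle=14$ for all $c$. So $r\rho$ is the unique shortest color type with $5r$ particles, and the trial function of least degree is the coefficient of $e^{r\rho}$. By (\ref{out}), with all $h_\chi=0$, this is the nonzero function $\Psi_r$ of (\ref{Psi}).

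For $\lambda=\alpha_1+m\alpha_0$ with $m\ge0$, formulas (\ref{ope}) and (\ref{th}) give
\be \psi_0(y)X_\lambda(x)=(y-x)^{\langle\alpha_0,\lambda\rangle-1}\big(\omega X_{\lambda+\alpha_0}(x)+O(y-x)\big).\label{fuse}\ee
Any number of particles of color $0$ can thus be fused with one particle of color $1$ into a pure vertex operator. This takes the place of (\ref{pair}).

\begin{Proposition}\label{span2}
The $n$-particle components of any infinite set of the functions $\Psi_r$ span $Z_n$.
\end{Proposition}

\pf The span of the components is a subspace of $Z_n$ which is graded by degree and by color type. As in Proposition \ref{span}, it suffices to prove the following. Let $v=f\otimes e^\mu$ with $f\in M$, and suppose that for infinitely many $r$,
\be (e^{r\rho}|\,\psi_{c_1}(w_1)\cdots\psi_{c_l}(w_l)\,v)=0\qquad\mbox{whenever }\ \sum_j\alpha_{c_j}=r\rho-\mu.\label{hyp2}\ee
Then $f=0$.

Let $f$ involve only the $h(-m)$ with $m\le d$, and take $r$ large. Using (\ref{fuse}), fuse $d$ of the fields $\psi_0$ with $d$ different fields $\psi_1$. Fuse all the remaining fields $\psi_0$, one after another, with one further $\psi_1$. Then (\ref{hyp2}) becomes the vanishing of a matrix coefficient (\ref{in}) in which each of
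\be \alpha_0+\alpha_1,\quad\alpha_1,\quad\alpha_2,\quad\alpha_3\label{basis}\ee
occurs at least $d$ times among the $\lambda_a$. The vectors (\ref{basis}) form a basis of $\h$. The first $d$ power sums of the $\zeta_a^{-1}$, taken in each of these four groups of variables, are algebraically independent. Hence the substitution in (\ref{in}) is injective on polynomials in the $h(-m)$, $m\le d$, and $f=0$.\epf

\noindent{\em Proof of Theorem \ref{B} } By (\ref{fuse}) and (\ref{adj}), the algebra generated by the $\psi_c$ and their adjoints contains $e^{\pm\lambda}$ for all $\lambda$ in (\ref{basis}). These $\lambda$ form a basis of $Q$, so the algebra is $V_Q$.

By Proposition \ref{span2}, $K\supset Z_n$, and hence $K[N]\supset Z_N$. It remains to find a further zero mode. Consider $s$ particles $x_a$ of color $1$ and $t$ particles $y_i$ of color $0$, and put
$$H_{s,t}:=\Delta(x)^6\Delta(y)^4\prod_{a,i}(y_i-x_a).$$
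Let $f,g,u,v\in\C[z]$ with $f(0)g(0)v(0)\ne0$. The vectors $\alpha_0,\alpha_1,\theta$ are linearly independent, so we may choose $\chi$ with
$$(\alpha_0)_\chi=\frac{(fv)'}{fv},\qquad (\alpha_1)_\chi=\frac{g'}g,\qquad \theta_\chi=\omega\,\frac uv.$$
By (\ref{out}), the value of $\chi_{t\alpha_0+s\alpha_1}$ on $\prod_i\psi_0(y_i)\prod_a\psi_1(x_a)\vac$ is a nonzero constant times the product of $H_{s,t}$ and (\ref{gen}) with $e=1$. Lemma \ref{bez} gives
\be H_{s,t}\,\Delta(x)^{2t}R_{s,t}\subset Z_{s+t}.\label{loc}\ee

Now let $N>2n+2$, and consider the following function of two particles of color $1$ and $N-2$ particles of color $0$:
\be \Theta:=H_{2,N-2}\cdot(x_1-x_2)^{2n}.\ee
Each $n$-particle component of $\Theta$ lies in $H_{s,t}\Delta(x)^{2n}R_{s,t}$ for some $s\le2$ and $t=n-s$. By (\ref{loc}) it lies in $Z_n$, so $\Theta\in K[N]$.

For the color type $\mu=(N-2)\alpha_0+2\alpha_1$ one has
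$$\deg H_{2,N-2}=6+2(N-2)^2,\qquad \tfrac12\langle\mu,\mu\rangle-3N=6+2(N-2)^2+(N-2).$$
Since $2n<N-2$, the degree of $\Theta$ is below the bound (\ref{low2}). Thus $\Theta\notin Z_N$.\epf

\section{Ideals invariant under changes of coordinate}

Let ${\cal A}:=\C[a_0,a_1,\dots]$, graded by $\deg a_j=1$, and put $a(z):=\sum_ja_jz^j$. For $\delta\in\C$ and $m\ge-1$, define derivations $L_m^\delta$ of $\cal A$ by
\be L_m^\delta\,a(z):=z^{m+1}a'(z)+\delta(m+1)z^ma(z).\ee
With the derivation $L^\delta_{-1}$, the ring $\cal A$ is the ring of differential polynomials in one unknown. The $L_m^\delta$ are the infinitesimal changes of coordinate for an unknown of conformal weight $\delta$.

\begin{Corollary}\label{ideal}
The ring $\cal A$ has an infinite strictly ascending chain of graded ideals which are stable under $L_m^\delta$ for all $m\ge-1$ and all $\delta$.
\end{Corollary}

\pf Let $\psi$ be the field (\ref{W}). Define a linear map $\pi:{\cal A}\to V_L$ by
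$$\pi\big(a(z_1)\cdots a(z_N)\big)=\psi(z_1)\cdots\psi(z_N)\vac.$$
Its kernel $I=\bigoplus_N I_N$ is a graded ideal. Identify $\Lambda_N$ with the graded dual of ${\cal A}_N$, by letting $\Phi$ take the value $\Phi(z_1,\dots,z_N)$ on $a(z_1)\cdots a(z_N)$. Then $I_N$ and $Z_N$ are the annihilators of each other.

In $V_L$ we have
$$[\alpha(m),\psi(z)]=6z^m\psi(z),\qquad [L_m,\psi(z)]=z^{m+1}\psi'(z)+6(m+1)z^m\psi(z).$$
The vacuum is killed by $\alpha(m)$ for $m\ge0$ and by $L_m$ for $m\ge-1$. Hence each $I_N$ is stable under all the $L_m^\delta$, and so is the ideal $I^{(n)}$ generated by $I_1,\dots,I_n$. These ideals form an ascending chain with union $I$.

For $N\ge n\ge 2$, the degree $N$ part of $I^{(n)}$ is $I_n{\cal A}_{N-n}$. It is annihilated by $K[N]$, where $K=Z_n$. By Theorem \ref{A}, $K[N]\not\subset Z_N$ for large $N$. So $I^{(n)}\ne I$ for every $n$, and the chain does not stabilize.\epf

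Let $\delta$ be a positive integer and $c\in\C$. Denote by ${\cal V}(c,\delta)$ the universal vertex operator algebra generated by a Virasoro field of central charge $c$ and one primary field of weight $\delta$ which commutes with itself. For $\delta=1$ this is the Heisenberg--Virasoro algebra in which both central terms involving the current vanish. For $\delta=2$ it is the algebra $W(2,2)$ with vanishing mixed central term.

\begin{Corollary}\label{voa}
The algebra ${\cal V}(c,\delta)$ does not satisfy the ascending chain condition on ideals.
\end{Corollary}

\pf By the Poincar\'e--Birkhoff--Witt theorem, ${\cal V}(c,\delta)=U(\mathfrak n)\otimes{\cal A}$, where $\mathfrak n$ is spanned by the $L_m$ with $m\le-2$. On $1\otimes\cal A$, the operator $L_m$ acts as $L_m^\delta$ for $m\ge-1$. The modes of the primary field act there by zero or by multiplication with the $a_j$.

Let $J\subset\cal A$ be an ideal which is stable under the $L^\delta_m$. Commuting modes to the right shows that $U(\mathfrak n)\otimes J$ is stable under all modes of both generating fields. It is therefore an ideal of ${\cal V}(c,\delta)$, and its intersection with $1\otimes\cal A$ is $1\otimes J$. Now apply Corollary \ref{ideal}.\epf

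\begin{thebibliography}{SFJJ}
\bibitem[AKS]{AKS} {\sc E. Ardonne, R. Kedem and M. Stone,} {\it Filling the Bose sea: symmetric quantum Hall edge states and affine characters,} J. Phys. A {\bf 38} (2005), 617.
\bibitem[CGT]{CGT} {\sc A. Cappelli, L. Georgiev and I. Todorov,} {\it Parafermion Hall states from coset projections of abelian conformal theories,} Nucl. Phys. B {\bf 599} (2001), 499.
\bibitem[DA]{DA} {\sc A. D'Andrea,} {\it Finiteness and orbifold vertex operator algebras,} arXiv:1310.1843.
\bibitem[DL]{DL} {\sc C. Dong and X. Lin,} {\it Unitary vertex operator algebras,} J. Algebra {\bf 397} (2014), 252.
\bibitem[DLM]{DLM} {\sc C. Dong, H. Li and G. Mason,} {\it Regularity of rational vertex operator algebras,} Adv. Math. {\bf 132} (1997), 148.
\bibitem[FLM]{FLM} {\sc I. Frenkel, J. Lepowsky and A. Meurman,} {\it Vertex Operator Algebras and the Monster,} Academic Press, 1988.
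\bibitem[FS]{FS} {\sc B. Feigin and A. Stoyanovsky,} {\it Quasi-particles models for the representations of Lie algebras and geometry of flag manifold,} hep-th/9308079.
\bibitem[G]{G} {\sc G. Georgiev,} {\it Combinatorial constructions of modules for infinite-dimensional Lie algebras, II. Parafermionic space,} q-alg/9504024.
\bibitem[GWW]{GWW} {\sc M. Greiter, X.-G. Wen and F. Wilczek,} {\it Paired Hall state at half filling,} Phys. Rev. Lett. {\bf 66} (1991), 3205.
\bibitem[Hd]{Hd} {\sc F.D.M. Haldane,} {\it Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states,} Phys. Rev. Lett. {\bf 51} (1983), 605.
\bibitem[Hp]{Hp} {\sc B. Halperin,} {\it Theory of the quantized Hall conductance,} Helv. Phys. Acta {\bf 56} (1983), 75.
\bibitem[JRS]{JRS} {\sc T.S. Jackson, N. Read and S.H. Simon,} {\it Entanglement subspaces, trial wave functions, and special Hamiltonians in the fractional quantum Hall effect,} Phys. Rev. B {\bf 88} (2013), 075313.
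\bibitem[L]{L} {\sc J. Liu,} {\it Noetherianity of twisted Zhu algebra and bimodules,} arXiv:2103.08090.
\bibitem[LP]{LP} {\sc J. Lepowsky and M. Primc,} {\it Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$,} Contemp. Math. {\bf 46}, 1985.
\bibitem[MP]{MP} {\sc A. Milas and M. Penn,} {\it Lattice vertex algebras and combinatorial bases: general case and $W$-algebras,} New York J. Math. {\bf 18} (2012), 621.
\bibitem[MR]{MR} {\sc G. Moore and N. Read,} {\it Nonabelions in the fractional quantum Hall effect,} Nucl. Phys. B {\bf 360} (1991), 362.
\bibitem[Ri]{Ri} {\sc J.F. Ritt,} {\it Differential Algebra,} Amer. Math. Soc., 1950.
\bibitem[Ro]{Ro} {\sc M. Roitman,} {\it Combinatorics of free vertex algebras,} J. Algebra {\bf 255} (2002), 297.
\bibitem[RR]{RR} {\sc N. Read and E. Rezayi,} {\it Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level,} Phys. Rev. B {\bf 59} (1999), 8084.
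\bibitem[S]{S} {\sc S.H. Simon,} {\it Wavefunctionology: the special structure of certain fractional quantum Hall wavefunctions,} arXiv:2107.00437.
\bibitem[SFJJ]{SFJJ} {\sc G.J. Sreejith, M. Fremling, G.S. Jeon and J.K. Jain,} {\it Search for exact local Hamiltonians for general fractional quantum Hall states,} arXiv:1809.06325.
\bibitem[SRC]{SRC} {\sc S.H. Simon, E. Rezayi and N. Cooper,} {\it Generalized quantum Hall projection Hamiltonians,} Phys. Rev. B {\bf 75} (2007), 075318.
\end{thebibliography}
\end{document}
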